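\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}\sloppy
\title[Scaling limits of the Hammond--Sheffield random field]{Scaling limits of the Hammond--Sheffield random field in generalized domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

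\begin{abstract}
Bierm\'e, Durieu and Wang proved invariance principles for a $\Z^d$-indexed version of the Hammond--Sheffield model. They assumed that the step law lies in a strict domain of normal attraction with diagonal exponent and indices below one, that the summation rectangles grow as powers, and that a boundary case is avoided. We remove these assumptions. For every step law attracted to a full operator-stable law, with any matrix normalization and centering, and for every sequence of growing rectangles, we describe the limit points of the partial-sum field. Conversely, we show that attraction is necessary for convergence to the critical operator-scaling field. With no assumption on the tails, we prove that the partial-sum fields are tight with Gaussian limit points, and we give a Berry--Esseen bound of the exact order for skewed colours.
\end{abstract}
\maketitle

\section{Introduction}

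A random field $W$ is operator-scaling \cite{BMS} if, for some matrix $E$ and some $H>0$, the fields $W(c^E\cdot)$ and $c^HW$ have the same law for all $c>0$. This is the anisotropic form of self-similarity, whose Gaussian prototype is fractional Brownian motion. Hammond and Sheffield \cite{HS} obtained fractional Brownian motion from a randomly coloured forest on $\Z$. Bierm\'e, Durieu and Wang \cite{BDW} carried the model to $\Z^d$ and found a new family of operator-scaling Gaussian fields among its limits. We extend their invariance principle to the whole generalized domain of attraction and to arbitrary rectangles, and we prove a converse.

\medskip
The model is as follows. Let $\mu$ be a probability measure on $\N_*^d=\{1,2,\dots\}^d$ whose support generates the group $\Z^d$, and let $(U_m)$ be the random walk with step law $\mu$. The graph $\cG_\mu$ joins each $x\in\Z^d$ to $x-Z_x$, where the $Z_x$ are i.i.d.\ with law $\mu$. It has either one component or infinitely many. The first case is trivial, and \emph{we always assume the second}. The components are coloured by independent copies of a variable $Y$ with $\E Y=0$ and $\E Y^2=1$, and $X_x$ denotes the colour of $x$. The signs used in \cite{HS,BDW} are included after centering and scaling. For $n\in\N_*^d$ and $t\in\R_+^d$ put
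\[
R_n(t)=\prod_{k=1}^d\{0,\dots,\lfloor n_kt_k\rfloor-1\},\qquad S_n(t)=\sum_{x\in R_n(t)}X_x,\qquad W_n(t)=\frac{S_n(t)}{\sigma_n},
\]
where $\sigma_n^2=\Var S_n(\one)$, and let $R_n=R_n(\one)$. By $n\to\infty$ we mean that $n$ runs through any sequence with $\min_kn_k\to\infty$. We also write
\[
f_t(\xi)=\prod_{k=1}^d\frac{e^{it_k\xi_k}-1}{i\xi_k},\qquad g=\sum_{x\in\Z^d}\Big(\sum_{m\ge0}\P(U_m=x)\Big)^2 .
\]

The main theorem of \cite{BDW} (Theorem 5; we use the numbering of the first arXiv version) gives the limit of $W_n$ for $\pm1$ colours under three assumptions.
\begin{enumerate}[(H1)]
\item $m^{-E}U_m\Rightarrow\nu$, where $\nu$ is full, $E=\diag(1/\alpha_1,\dots,1/\alpha_d)$ and all $\alpha_k<1$.
\item $n_k\sim r^{1/\alpha_k'}$ for a single parameter $r\to\infty$.
\item If $\alpha_k/\alpha_k'$ is minimal for exactly one index $k$, then $\alpha_k\ne1/2$.
\end{enumerate}
Condition (H3) is written $q(\pi_>E)<2$ in \cite{BDW}.

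Our main result, Theorem~\ref{thm:main}, drops (H2) and (H3). It replaces (H1) by the requirement that $U_m$ converges to a full law after \emph{some} affine normalization. This allows slowly varying corrections, all indices in $(0,2]$, drifts and non-diagonal exponents. The limits are indexed by linear subspaces. At each time scale $u$, the rectangle and the walk together define a $d$-dimensional subspace of $\R^{2d+1}$. If one time scale carries the variance, the limit is read off from the limit of this subspace. If many scales do, the limit is built from a white noise on a subspace of $\R^d$, with two possible extra terms when the normalization is not diagonal. Here are two consequences of our results in the setting of \cite{BDW}.

\medskip\noindent{\it Critical regime:} Attraction to $\nu$ is sufficient, and it is also necessary.

\begin{theorem}\label{thm:critical}
Let $d\ge2$, let $E=\diag(1/\alpha_1,\dots,1/\alpha_d)$ with $\alpha_k\in(0,1)$, and let $\nu$ be a full strictly operator-stable law on $\R_+^d$ with exponent $E$. Put $\Psi=-\log\hat\nu$ and $n(r)=(\lceil r^{1/\alpha_k}\rceil)_k$. The following are equivalent as $r\to\infty$.
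\begin{enumerate}[(i)]
\item The finite-dimensional distributions of $W_{n(r)}$ on $\R_+^d$ converge to those of the centered Gaussian field with covariance proportional to $\int_{\R^d}f_s\overline{f_t}\,|\Psi|^{-2}d\xi$ and with variance $1$ at $\one$.
\item $r^{-E}U_{m(r)}\Rightarrow\nu$ for some integers $m(r)$.
\end{enumerate}
When they hold, $W_{n(r)}$ also converges in $D([0,1]^d)$.
\end{theorem}

\noindent{\it Boundary regime:} In the case excluded by (H3), a logarithm appears.

\begin{theorem}\label{thm:boundary}
Assume $d\ge2$, {\rm(H1)} and {\rm(H2)}. Put $\gamma_k=\alpha_k/\alpha_k'$ and $\Psi=-\log\hat\nu$. If $\gamma_1<\gamma_2\le\dots\le\gamma_d$ and $\alpha_1=1/2$, then in $D([0,1]^d)$,
\[
\frac{S_n(t)}{\sqrt{n_1|R_n|\log r}}\Rightarrow\Big(\frac{2(\gamma_2-\gamma_1)}{\pi g|\Psi(e_1)|^2}\Big)^{1/2}\,t_1\,\mathbb B(t_2,\dots,t_d),
\]
where $\mathbb B$ is a standard Brownian sheet.
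\end{theorem}

\noindent{\it Arbitrary step laws:} Regular variation is needed only to identify the covariance. Let $\delta_n=\sigma_n/|R_n|$, so that $\delta_n^2$ is the probability that two independent uniform points of $R_n$ lie in the same component. Let $\Delta_n$ be the Kolmogorov distance between $W_n(\one)$ and the standard normal law.

\begin{theorem}\label{thm:universal}
Let $\mu$ be any step law for which $\cG_\mu$ has infinitely many components, and let $n\to\infty$.
\begin{enumerate}[(i)]
\item The sequence $(W_n)$ is tight in $D([0,1]^d)$, and its limit points are continuous centered Gaussian fields. It converges if and only if its covariance function converges pointwise.
\item We have $\delta_n\to0$. If $\E|Y|^3<\infty$, then
\[
\Delta_n\le C_d\,\E|Y|^3\,\delta_n\qquad\text{and}\qquad\liminf\Delta_n/\delta_n\ge c\,|\E Y^3|,
\]
where $C_d$ depends only on $d$ and $c>0$ is absolute.
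\end{enumerate}
\end{theorem}

Thus biased signs have $\Delta_n\asymp\delta_n$ for every $\mu$. In the critical regime under (H1), this rate is $r^{1-\operatorname{tr}(E)/2}$.

\medskip
For $d=1$, Igelbrink and Wakolbinger \cite{IW} repaired the tightness proof of \cite{HS}, and they treated colours with four moments under a strong renewal hypothesis. Durieu and Wang \cite{DW} studied a different extension to the plane, by products of partitions. The dependence of the limit on the shape of the rectangles is the scaling transition of Puplinskait\.e and Surgailis \cite{PS}. For linear fields with i.i.d.\ innovations, power-law behaviour and power-law rectangles, the transition has been worked out on $\Z^3$ \cite{S3}, and on $\Z^2$ with an oblique dependence axis \cite{PiS}. Surgailis \cite{S2} found the logarithmic boundary case for such fields on $\Z^2$; this is the closest precedent for Theorem~\ref{thm:boundary}. A boundary case for an aggregated model appears in \cite{SW}.

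The spectral formula for the covariance comes from \cite{BDW}. In place of their martingale argument we condition on the graph, as in \cite{IW}, and we bound moments of the components by a tree-graph recursion in the spirit of \cite{AN}. The main new step is to split the spectral density into time scales and to follow the corresponding curve in a Grassmannian. We leave three questions open: whether the two extra terms mentioned above can be nonzero, the converse for limits without a spectral density, and the exact order of $\Delta_n$ when $\E Y^3=0$.

Section~\ref{sec:model} collects the estimates on the model. Section~\ref{sec:clt} proves Theorem~\ref{thm:universal}(ii). Section~\ref{sec:ip} states and proves the main theorem, together with Theorem~\ref{thm:universal}(i). Section~\ref{sec:limit} computes the limits in examples and proves Theorems~\ref{thm:critical} and~\ref{thm:boundary}.

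\section{The model}\label{sec:model}

We write $[d]=\{1,\dots,d\}$, and $\lambda_V$ for Lebesgue measure on a subspace $V$, with $\lambda_{\{0\}}=\delta_0$. Constants $C$ may change from line to line and never depend on $n$.

\subsection{The random graph}\

Let $\cA_x$ be the ancestral line of $x$, that is, the directed path issued from $x$. We write $x\sim y$ when $\cA_x$ and $\cA_y$ meet, which means that $x$ and $y$ lie in one component. Put
\[
q_x=\sum_{m\ge0}\P(U_m=x),\qquad\tau(x)=\P(0\sim x),\qquad P(x)=\E e^{ix\cdot U_1}.
\]
We use the following facts from \cite[Proposition 1, Lemma 1 and Section 2.2]{BDW}. On $[-\pi,\pi]^d$, the function $1-P$ vanishes only at $0$. The graph has infinitely many components if and only if $g=(2\pi)^{-d}\int_{[-\pi,\pi]^d}|1-P|^{-2}$ is finite. In that case, with $\kappa=(2\pi)^dg$,
\begin{equation}\label{eq:tau}
\Cov(X_0,X_z)=\tau(z)=\frac1g\sum_xq_xq_{x+z}=\frac1\kappa\int_{[-\pi,\pi]^d}\frac{e^{iz\cdot x}}{|1-P(x)|^2}\,dx .
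\end{equation}
In particular $\tau$ vanishes at infinity, so $\delta_n\to0$.

For a rectangle $R\subset\Z^d$ let $S(R)=\sum_{x\in R}X_x$ and $\sigma(R)^2=\Var S(R)$. The set $R-R+R$ is covered by $3^d$ translates of $R$. Since $\tau\ge0$, the Cauchy--Schwarz inequality gives, for all $a\in\Z^d$,
\begin{equation}\label{eq:K}
|R|\sum_{z\in a+R-R}\tau(z)\le\Cov\big(S(R),S(a+R-R+R)\big)\le3^d\sigma(R)^2 .
\end{equation}

\begin{lemma}\label{lem:clusters}
Let $R$ be a rectangle, $\sigma=\sigma(R)$ and $\delta=\sigma/|R|$. For a component $\cC$ put $w_\cC=|\cC\cap R|/\sigma$, and let $\Gamma_p=\sum_\cC w_\cC^p$. Then $\Gamma_1=1/\delta$, $\E\Gamma_2=1$, and $\E\Gamma_p\le C_{p,d}\,\delta^{p-2}$ for all integers $p\ge2$. Moreover, for all $B,B'\subset R$,
\begin{equation}\label{eq:var}
\Var\Big(\sigma^{-2}\sum_\cC|\cC\cap B|\,|\cC\cap B'|\Big)\le\E\Gamma_4\le C_d\,\delta^2 .
\end{equation}
\end{lemma}

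\begin{proof}
The two identities are clear. Define
\[
m_p=\sup_{a_1,\dots,a_p\in\Z^d}\ \sum_{x_1\in a_1+R}\cdots\sum_{x_p\in a_p+R}\P(x_1\sim\dots\sim x_p),\qquad m_1=|R| .
\]
Suppose $x_1\sim\dots\sim x_p$. Among all pairs $i<j$, choose one for which the first common site $y$ of $\cA_{x_i}$ and $\cA_{x_j}$ has the largest first coordinate. Let $V$ be the set of sites on the paths from $x_i$ and $x_j$ to $y$, with $y$ removed. Coordinates decrease strictly along lines, so $\cA_y$ and the other lines $\cA_{x_l}$ avoid $V$.

Fix the two paths. The event that they are present depends on $(Z_x)_{x\in V}$. The event that $\cA_y$ and the other lines avoid $V$ and all merge depends on the remaining variables. Let $\pi(u,v)$ be the probability that $\cA_u$ and $\cA_v$ first meet at $0$. Summing over the paths gives
\[
\P(x_1\sim\dots\sim x_p)\le\sum_{i<j}\sum_y\pi(x_i-y,x_j-y)\,\P(y\sim x_l\text{ for all }l\ne i,j).
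\]
Now sum over the $x_l\in a_l+R$, using the variables $u=x_i-y$ and $v=x_j-y$. Then $u-v\in a_i-a_j+R-R$, and for fixed $(u,v)$ the site $y$ ranges over part of a translate of $R$. Since $\sum_{u-v=z}\pi(u,v)=\tau(z)$, \eqref{eq:K} yields
\[
m_p\le\binom p2\,\frac{3^d\sigma^2}{|R|}\,m_{p-1}.
\]
As $\E\Gamma_p\le m_p/\sigma^p$, the moment bound follows.

For \eqref{eq:var} we use an inequality from \cite[Section 2]{IW}, whose proof does not depend on $d$. Keep the edges on $\cA_x\cup\cA_{x'}$ and take all other edges from an independent copy of $\cG_\mu$. This preserves the law of the graph. On the event $\{x\sim x',\,y\sim y',\,x\not\sim y\}$ for the new graph, $y$ and $y'$ are related in the copy. Hence this event has probability at most $\tau(x-x')\tau(y-y')$, and
\[
\Cov(1_{x\sim x'},1_{y\sim y'})\le\P(x\sim x'\sim y\sim y').
\]
Sum over $x,y\in B$ and $x',y'\in B'$.
\end{proof}

\subsection{The measure}\

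We say that $\mu$ satisfies (D) if there are invertible matrices $A(m)$, vectors $b(m)$ and a full law $\nu$ on $\R^d$ such that
\begin{equation}\tag{D}
A(m)^{-1}(U_m-b(m))\Rightarrow\nu .
\end{equation}
Extend $A$ and $b$ to real $u\ge1$ through the integer part. We use the following standard facts \cite[Chapters 7 and 8]{MS}. The law $\nu$ is operator-stable, hence infinitely divisible, and it has a density. The normalization can be chosen so that $A(cu)^{-1}A(u)\to c^{-E}$ as $u\to\infty$, locally uniformly in $c>0$, where the eigenvalues of $E$ have real parts at least $1/2$. We fix such a choice.

Let $\Psi=-\log\hat\nu$. We treat the centering as one more coordinate, by setting
\[
B(u)x=\big(A(u)^{\mathsf T}x,\ b(u)\cdot x\big)\in\R^{d+1},\qquad\Phi(\eta,\zeta)=\Psi(\eta)-i\zeta .
\]
The function $\Phi$ is continuous, and it vanishes only at $0$ because $\operatorname{Re}\Psi(\eta)>0$ for $\eta\ne0$. For $I\subset[d]$ let $D_I(u)$ be the $|I|$-dimensional volume of the parallelepiped spanned by the vectors $B(u)e_k$, $k\in I$, with $D_\emptyset=1$.

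\begin{lemma}\label{lem:measure}
Assume {\rm(D)}.
\begin{enumerate}[(i)]
\item For each $K$, $u(1-P(x))-\Phi(B(u)x)\to0$ as $u\to\infty$, uniformly on $\{|B(u)x|\le K\}$.
\item There is a matrix $F$, whose eigenvalues are $1$ and those of $E$, such that $B(cu)=M_{u,c}B(u)$ with $M_{u,c}\to c^F$ as $u\to\infty$, locally uniformly in $c>0$. For all $c,u\ge1$,
\[
C^{-1}c^{1/3}|B(u)x|\le|B(cu)x|\le Cc^C|B(u)x| .
\]
\item There is $K$ such that $u|1-P(x)|\le1$ implies $|B(u)x|\le K$, for all $u\ge1$ and $x\in[-\pi,\pi]^d$.
\item For each $I$ there is a number $\rho_I$ such that, for all $\eps>0$ and $c,u\ge1$,
\[
C_\eps^{-1}c^{\rho_I-\eps}\le D_I(cu)/D_I(u)\le C_\eps c^{\rho_I+\eps}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $m=\lfloor u\rfloor$. The set $\{|A(u)^{\mathsf T}x|\le K\}$ shrinks to $0$. Taking continuous logarithms of the characteristic functions in (D) gives, uniformly on this set,
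\begin{equation}\label{eq:log}
-m\log P(x)=\Psi(A(u)^{\mathsf T}x)-ib(u)\cdot x+o(1).
\end{equation}
If also $|b(u)\cdot x|\le K$, then $\log P(x)=O(1/u)$, so $1-P(x)=-\log P(x)+O(u^{-2})$.

(ii) The map $\tilde B(u)(x,z)=(A(u)^{\mathsf T}x,\,b(u)\cdot x+mz)$ is an invertible extension of $B(u)$ to $\R^{d+1}$. Let $M_{u,c}=\tilde B(cu)\tilde B(u)^{-1}$ and $m'=\lfloor cu\rfloor$. If $A(u)^{\mathsf T}x=\eta$, then
\[
M_{u,c}(\eta,\zeta)=\Big(A(cu)^{\mathsf T}x,\ \tfrac{m'}m\zeta+\big(b(cu)-\tfrac{m'}mb(u)\big)\cdot x\Big).
\]
The first entry tends to $c^{E^{\mathsf T}}\eta$. Comparing \eqref{eq:log} at $u$ and at $cu$ gives
\[
i\big(b(cu)-\tfrac{m'}mb(u)\big)\cdot x\to\Psi(c^{E^{\mathsf T}}\eta)-c\Psi(\eta),
\]
locally uniformly in $c$. So $M_{u,c}$ converges. The limit is continuous and multiplicative in $c$, and thus equals $c^F$, where $F$ is block triangular with diagonal blocks $E^{\mathsf T}$ and $1$. For the inequalities, fix $c_0>1$ with $\|c_0^{-F}\|<c_0^{-1/3}$ and iterate.

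(iii) Suppose that $u_j|1-P(x_j)|\le1$ and $|B(u_j)x_j|\to\infty$. Then $u_j\to\infty$, so $x_j\to0$. Let $v_j$ be the least integer with $|B(v_j)x_j|\ge1$. Then $v_j\to\infty$. By (ii), $|B(v_j)x_j|$ is bounded and $u_j/v_j\to\infty$. By (i), $v_j|1-P(x_j)|$ stays away from $0$. This is a contradiction.

(iv) This is a Perron-type statement, of the kind used in \cite{M}. Let $\omega_j=\bigwedge_{k\in I}B(e^j)e_k$, whose norm is $D_I(e^j)$. By (ii), $\omega_{j+1}=M_j\omega_j$ with invertible $M_j\to M=\wedge^{|I|}e^F$. Suppose that no eigenvalue of $M$ has modulus $e^\gamma$. Split vectors as $\omega^++\omega^-$ according to the eigenvalues of larger and smaller modulus. Choose norms in which $M$ expands $\omega^+$ by a factor larger than $e^\gamma$, and $\omega^-$ by a factor smaller than $e^\gamma$. For large $j$,
\begin{align*}
|\omega_j^+|\ge|\omega_j^-|&\ \Longrightarrow\ |\omega_{j+1}^+|\ge e^\gamma|\omega_j^+|\ge|\omega_{j+1}^-|,\\
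|\omega_j^+|<|\omega_j^-|&\ \Longrightarrow\ |\omega_{j+1}^-|\le e^\gamma|\omega_j^-|.
\end{align*}
So one of the two premises holds for all large $j$. Accordingly, either $D_I(cu)\ge C^{-1}c^\gamma D_I(u)$ for all $c,u\ge1$, or $D_I(cu)\le Cc^\gamma D_I(u)$ for all $c,u\ge1$. Take for $\rho_I$ the supremum of the $\gamma$ for which the first bound holds.
\end{proof}

We split the spectral density into time scales by the identity
\begin{equation}\label{eq:chi}
a^{-2}=\int_0^\infty\chi(ua)\,u\,du\quad(a>0),\qquad\chi(a)=6(1-a)_+ .
\end{equation}
Parts (i) and (iii) of the lemma do not use $g<\infty$. They give $\int_{[-\pi,\pi]^d}\chi(u|1-P|)\asymp1/D_{[d]}(u)$ for large $u$. Therefore, under (D),
\begin{equation}\label{eq:transient}
g<\infty\iff\int_1^\infty\frac{u\,du}{D_{[d]}(u)}<\infty .
\end{equation}

\subsection{The random field}\

Doob's inequality holds for the coloured field with the same constant as for independent variables. Let $S^*(R)$ be the maximum of $|S(B)|$ over the rectangles $B\subset R$ that share the lower corner of $R$.

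\begin{lemma}\label{lem:max}
For centered colours in $L^p$, $p>1$, we have $\|S^*(R)\|_p\le(\frac p{p-1})^d\|S(R)\|_p$.
\end{lemma}

\begin{proof}
Condition on the graph. For each component $\cC$ that meets $R$, with colour $Y_\cC$, pick $x_\cC$ uniformly in $\cC\cap R$, independently of the colours. Put $\tilde S(B)=\sum_\cC|\cC\cap R|\,Y_\cC1_{x_\cC\in B}$. Then $\tilde S(R)=S(R)$, and $S(B)$ is the average of $\tilde S(B)$ over the points $x_\cC$. Given these points, $\tilde S$ is the partial-sum field of independent centered variables. For such fields the inequality is Cairoli's \cite{C}. Jensen's inequality transfers it to $S$.
\end{proof}

\section{A central limit theorem}\label{sec:clt}

\begin{proof}[Proof of Theorem~\ref{thm:universal}(ii)]
Use the notation of Lemma~\ref{lem:clusters} with $R=R_n$, so that $W_n(\one)=\sum_\cC w_\cC Y_\cC$. Let $\mathfrak N$ be the standard normal distribution function. On $\{\Gamma_2\ge1/2\}$, the classical Berry--Esseen theorem gives
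\[
\big|\P(W_n(\one)\le x\mid\cG_\mu)-\mathfrak N(x/\sqrt{\Gamma_2})\big|\le C\,\E|Y|^3\,\Gamma_3 ,
\]
and $|\mathfrak N(x/\sqrt{\Gamma_2})-\mathfrak N(x)|\le C|\Gamma_2-1|$. Also $\P(\Gamma_2<1/2)\le2\E|\Gamma_2-1|$. By Lemma~\ref{lem:clusters}, both $\E\Gamma_3$ and $\E|\Gamma_2-1|$ are at most $C_d\delta$. The upper bound follows.

For the lower bound, let $\Omega_n=\{\Gamma_4\le\delta^{1/2},\ |\Gamma_2-1|\le\delta^{1/4}\}$. By Lemma~\ref{lem:clusters}, $\P(\Omega_n^c)=O(\delta^{3/2})$. On $\Omega_n$ we have $\max w_\cC\le\delta^{1/8}$ and $\Gamma_3\le2\delta^{1/8}$. Since $\log\E e^{isY}=-s^2/2-is^3\E Y^3/6+o(|s|^3)$, we get, uniformly on $\Omega_n$ and in $\theta\in[0,1]$,
\[
\E\big(\sin(\theta W_n(\one))\mid\cG_\mu\big)=-\Gamma_3\Big(\tfrac16\theta^3e^{-\theta^2/2}\,\E Y^3+o(1)\Big).
\]
By Cauchy--Schwarz, $\Gamma_3\ge\Gamma_2^2/\Gamma_1=(1+o(1))\delta$ on $\Omega_n$. Fix a smooth probability density $\psi$ supported in $(0,1)$, and let $\phi(x)=\int\psi(\theta)\sin(\theta x)d\theta$. Then $|\E\phi(W_n(\one))|\ge(c'|\E Y^3|-o(1))\delta$ with $c'>0$ absolute. Since $\phi$ is an odd Schwartz function, $|\E\phi(W_n(\one))|\le\|\phi'\|_1\Delta_n$.
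\end{proof}

\section{An invariance principle}\label{sec:ip}

Assume (D), and let $N=\diag(n_1,\dots,n_d)$. For $u\ge1$ consider the map $x\mapsto(Nx,B(u)x)$ from $\R^d$ to $\R^d\times\R^{d+1}$. Let $\Lambda_n(u)$ be its range and $J_n(u)$ its Jacobian. By the Cauchy--Binet formula,
\begin{equation}\label{eq:J}
J_n(u)^2=\det\big(N^2+B(u)^{\mathsf T}B(u)\big)=\sum_{I\subset[d]}D_I(u)^2\prod_{k\notin I}n_k^2 .
\end{equation}
Let $J_n^-$, $J_n^0$ and $J_n^+$ be the square roots of the parts of this sum with $\rho_I<2$, $\rho_I=2$ and $\rho_I>2$. Define two times $T_n\le T_n'\le\infty$ and a number $V_n$ by
\begin{gather*}
T_n=\inf\{u\ge1:J_n^-(u)^2\le J_n(u)^2/2\},\qquad T_n'=\inf\{u\ge1:J_n^+(u)^2\ge J_n(u)^2/2\},\\
V_n=\int_1^\infty\frac{u\,du}{J_n(u)} .
\end{gather*}
Let $\cH_n(u)\subset\R^d$ be spanned by the right singular vectors of $B(u)N^{-1}$ with singular value less than $1$. Finally, for a $d$-dimensional subspace $\Lambda\subset\R^d\times\R^{d+1}$ and any subspace $\cH\subset\R^d$, put
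\[
\mathsf C_\Lambda(s,t)=\int_\Lambda\frac{f_s(\xi)\overline{f_t(\xi)}}{|\Phi(y)|^2}\,d\lambda_\Lambda(\xi,y),\qquad\mathsf C^\cH(s,t)=\int_\cH f_s\overline{f_t}\,d\lambda_\cH .
\]
The covariance $\mathsf C^\cH$ is that of a white noise on $\cH$, extended to be constant along $\cH^\perp$ and integrated over rectangles.

\begin{theorem}\label{thm:main}
Assume {\rm(D)} and let $n\to\infty$. All limits of fields below hold in $D([0,1]^d)$ and are centered Gaussian.
\begin{enumerate}[(a)]
\item We have $\sigma_n^2\asymp|R_n|^2V_n$.
\item Suppose that $T_n'/T_n$ is bounded, $u_n\asymp T_n$ and $\Lambda_n(u_n)\to\Lambda$. Then $\mathsf C_\Lambda$ is finite, and
\[
\frac{\sqrt{J_n(u_n)}}{u_n|R_n|}\,S_n\Rightarrow W,\qquad\Cov(W(s),W(t))=\kappa^{-1}\mathsf C_\Lambda(s,t).
\]
\item Suppose that $T_n'/T_n\to\infty$ and $\cH_n(u_n^*)\to\cH$, where $u_n^*=\min(T_n^2,\sqrt{T_nT_n'})$. Then every limit point of $(W_n)$ has a covariance of the form
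\[
\beta_0\mathsf C^\cH+\beta_1\mathsf C_\Lambda+\beta_2\mathsf C_{\Lambda'},\qquad\beta_0,\beta_1,\beta_2\ge0 .
\]
Here $\Lambda$ and $\Lambda'$ are limit points of $\Lambda_n(T_n)$ and $\Lambda_n(T_n')$, terms with zero coefficient are omitted, and $\beta_2=0$ if $T_n'=\infty$.

If $F$ is diagonalizable over $\mathbb C$, or if every $D_I$ with $\rho_I=2$ is regularly varying, then $\beta_1=\beta_2=0$. In that case $W_n$ converges, and the limit has covariance $\mathsf C^\cH/\mathsf C^\cH(\one,\one)$.
\end{enumerate}
\end{theorem}

Grassmannians are compact, so every sequence of rectangles has a subsequence to which (b) or (c) applies. The theorem therefore accounts for all limit points.

\begin{remark}
The matrix $F$ is diagonalizable if $E$ is and $1$ is not an eigenvalue of $E$. The $D_I$ are regularly varying whenever $A=\diag(a_1,\dots,a_d)$, for any indices in $(0,2]$. Indeed, then $D_I^2=(1+\sum_{k\in I}b_k^2/a_k^2)\prod_{k\in I}a_k^2$. By the one-dimensional theory for positive variables, $b_k/a_k$ converges if the $k$-th index is less than $1$, and is regularly varying otherwise.
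\end{remark}

Section~\ref{sec:cov} proves the assertions of Theorem~\ref{thm:main} about covariances, for all $s,t\in\R_+^d$. Sections~\ref{sec:fdd} and~\ref{sec:tight} prove Theorem~\ref{thm:universal}(i), which turns them into weak convergence.

\subsection{Covariances}\label{sec:cov}\

Fix $s,t\in\R_+^d$; constants may depend on them. Let $f_{n,t}(\xi)=|R_n|^{-1}\sum_{z\in R_n(t)}e^{iz\cdot N^{-1}\xi}$. Then $f_{n,t}\to f_t$ locally uniformly, and $|f_{n,t}(\xi)|\le C\prod_k(1+\xi_k^2)^{-1/2}$ on $N[-\pi,\pi]^d$. Define
\[
h_n(u)=\frac{u^2}{J_n(u)},\qquad\Theta_n(u;s,t)=J_n(u)\int_{[-\pi,\pi]^d}f_{n,s}(Nx)\overline{f_{n,t}(Nx)}\,\chi(u|1-P(x)|)\,dx .
\]
By \eqref{eq:tau} and \eqref{eq:chi},
\begin{equation}\label{eq:decomp}
\frac{\kappa}{|R_n|^2}\Cov(S_n(s),S_n(t))=\int_1^\infty h_n(u)\,\Theta_n(u;s,t)\,\frac{du}u+O(|R_n|^{-1}).
\end{equation}
The error is the contribution of $u\le1$, bounded by Parseval's identity. We have $J_n(u)\ge|R_n|$, and $J_n(u)\sim|R_n|$ for fixed $u$. Hence $|R_n|V_n\to\infty$ and $T_n\to\infty$. Moreover the error in \eqref{eq:decomp}, and the contribution of any bounded range of $u$, are $o(V_n)$.

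Let $\Xi(c)=\wedge^d(\mathrm{Id}\oplus c^F)$. A Pl\"ucker vector of a subspace is the exterior product of an orthonormal basis.

\begin{lemma}\label{lem:local}
The function $\Theta_n(u;s,t)$ is bounded uniformly in $n$ and $u\ge1$. Suppose that $u_n\to\infty$ and $\Lambda_n(u_n)\to\Lambda$, and let $\omega$ be a Pl\"ucker vector of $\Lambda$. Then, for each $c>0$,
\begin{gather}
\frac{J_n(u_n)}{J_n(cu_n)}\,\Theta_n(cu_n;s,t)\to\int_\Lambda f_s(\xi)\overline{f_t(\xi)}\,\chi(c|\Phi(y)|)\,d\lambda_\Lambda(\xi,y),\label{eq:local}\\
J_n(cu_n)/J_n(u_n)\to|\Xi(c)\omega| .\label{eq:jac}
\end{gather}
\end{lemma}

\begin{proof}
The change of variable $z=(Nx,B(u)x)$ turns $\Theta_n(u;s,t)$ into an integral over $\Lambda_n(u)$ against Lebesgue measure. By Lemma~\ref{lem:measure}(iii), the integrand is at most $C\prod_{i=1}^{2d+1}(1+z_i^2)^{-1}$. Any $d$-dimensional subspace is a graph, with uniformly bounded Jacobian, over the coordinate $d$-plane of its largest Pl\"ucker coordinate. Keeping only the $d$ corresponding factors proves boundedness.

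The left side of \eqref{eq:local} is likewise an integral over $\Lambda_n(u_n)$. By Lemma~\ref{lem:measure}(ii) and (iii) it obeys the same domination, with a constant depending on $c$. Write $\Lambda$ and the nearby $\Lambda_n(u_n)$ as graphs over one coordinate plane. If $(Nx_n,B(u_n)x_n)\to(\xi,y)$, then $x_n\to0$, and $u_n|1-P(x_n)|\to|\Phi(y)|$ by Lemma~\ref{lem:measure}(i). Dominated convergence gives \eqref{eq:local}.

Finally, $(Nx,B(cu)x)$ is the image of $(Nx,B(u)x)$ under $\mathrm{Id}\oplus M_{u,c}$. This gives \eqref{eq:jac}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For $s=t=\one$ and $c=1$, the limit in \eqref{eq:local} is positive for every $\Lambda$. By compactness, $\Theta_n(u;\one,\one)$ is bounded away from $0$ once $u$ and $\min_kn_k$ are large. It is also bounded above, so \eqref{eq:decomp} gives the claim.
\end{proof}

In particular $V_n<\infty$. So some $\rho_I$ is at least $2$, and $T_n<\infty$. Also $T_n'=\infty$ exactly when no $\rho_I$ exceeds $2$, that is, when $J_n^+\equiv0$. By Lemma~\ref{lem:measure}(iv), each of $J_n,J_n^-,J_n^0,J_n^+$ changes by a bounded factor when $u$ does.

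\begin{lemma}\label{lem:weight}
There is $\eta>0$ such that, for large $n$,
\[
h_n(u)\le C(u/T_n)^\eta h_n(T_n)\quad(1\le u\le T_n),\qquad h_n(u)\le C(T_n'/u)^\eta h_n(T_n')\quad(u\ge T_n').
\]
If $T_n'/T_n\to\infty$, then $J_n\asymp J_n^0$ uniformly between $T_n$ and $T_n'$.
\end{lemma}

\begin{proof}
Drop the index $n$. Choose $\eta$ with $|\rho_I-2|>2\eta$ whenever $\rho_I\ne2$. For $c,u\ge1$, Lemma~\ref{lem:measure}(iv) gives
\begin{gather*}
J^-(cu)\le Cc^{2-2\eta}J^-(u),\qquad J^+(cu)\ge C^{-1}c^{2+2\eta}J^+(u),\\
C^{-1}c^{2-\eta}J^0(u)\le J^0(cu)\le Cc^{2+\eta}J^0(u).
\end{gather*}
Comparing the values at $T$ and $T-1$ shows that $J^-\asymp J\asymp J^0+J^+$ at $T$. Similarly $J^+\asymp J\asymp J^-+J^0$ at $T'$, if $T'$ is finite. The two bounds on $h$ now follow from $J\ge J^-$ and $J\ge J^+$. For $T\le u\le T'$ the same inequalities give
\[
J^-(u)\le C(T/u)^\eta J(u),\qquad J^+(u)\le C(u/T')^\eta J(u).
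\]
So $J^0\ge J/2$ on $[KT,T'/K]$ for some constant $K$. The remaining $u$ are within a bounded factor of this interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Lemma~\ref{lem:weight}, $h_n(cu_n)\le C\min(c,1/c)^\eta h_n(u_n)$. In particular $V_n\asymp h_n(u_n)$. Put $u=cu_n$ in \eqref{eq:decomp}. By Lemma~\ref{lem:local} and dominated convergence,
\[
\frac1{h_n(u_n)}\int_1^\infty h_n(u)\Theta_n(u;s,t)\frac{du}u\to\int_0^\infty\!\!\int_\Lambda f_s(\xi)\overline{f_t(\xi)}\,\chi(c|\Phi(y)|)\,d\lambda_\Lambda\;c\,dc ,
\]
and the limit is finite. For $s=t$ it equals $\mathsf C_\Lambda(t,t)$, by Tonelli's theorem and \eqref{eq:chi}. Fubini's theorem then gives the general case.
\end{proof}

From now on, assume the hypotheses of (c). Call $(u_n)$ a \emph{bulk sequence} if $u_n/T_n\to\infty$ and $u_n/T_n'\to0$. An example is $(u_n^*)$.

\begin{lemma}\label{lem:split}
If $(u_n)$ is a bulk sequence, then every limit point of $\Lambda_n(u_n)$ has the form $\cH\times\cH'$ for some subspace $\cH'\subset\R^{d+1}$.
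\end{lemma}

\begin{proof}
Let $\Lambda$ be a limit point, with Pl\"ucker vector $\omega$. By \eqref{eq:jac}, Lemma~\ref{lem:weight} and Lemma~\ref{lem:measure}(iv),
\[
|\Xi(c)\omega|\le C_\eps\,c^2\max(c,1/c)^\eps\qquad\text{for all }c,\eps>0 .
\]
So $\omega$ lies in the sum of those generalized eigenspaces of the generator of $\Xi$ whose eigenvalue has real part $2$. Let $F_0$ be the real matrix that acts as $\operatorname{Re}z$ on the generalized eigenspace of $F$ with eigenvalue $z$. Then $\wedge^d(\mathrm{Id}\oplus c^{F_0})\omega=c^2\omega$, so $\Lambda$ is invariant under $\mathrm{Id}\oplus c^{F_0}$. Letting $c\to0$, we see that $\Lambda$ is invariant under $(\xi,y)\mapsto(\xi,0)$. Thus $\Lambda$ is a product.

It remains to identify the first factor. The space $\Lambda_n(u)$ is the graph of $B(u)N^{-1}$. The singular value decomposition gives it an orthonormal basis $(v_j,s_jv_j')/(1+s_j^2)^{1/2}$, where the $s_j$ are the singular values. A limit of such spaces is a product only if each $s_j$ accumulates at $0$ and $\infty$ alone, and then its first factor is the limit of $\cH_n(u)$.

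Let $u_n\le u_n'$ be two bulk sequences. By the first paragraph, all singular values are close to $0$ or $\infty$, uniformly in $u\in[u_n,u_n']$. They change by a bounded factor from $u$ to $u+1$. Hence $\dim\cH_n(u_n)=\dim\cH_n(u_n')$ for large $n$. For unit vectors $\xi\in\cH_n(u_n')$, Lemma~\ref{lem:measure}(ii) gives, uniformly,
\[
\operatorname{dist}(\xi,\cH_n(u_n))\le|B(u_n)N^{-1}\xi|\le C|B(u_n')N^{-1}\xi|\to0 .
\]
So the distance between the two subspaces tends to $0$. Apply this to the minimum and the maximum of $u_n$ and $u_n^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
When $\Lambda=\cH\times\cH'$, the limit in \eqref{eq:local} with $c=1$ factorizes as $\mathsf C^\cH(s,t)\int_{\cH'}\chi(|\Phi|)\,d\lambda_{\cH'}$. Put $\bar{\mathsf C}=\mathsf C^\cH/\mathsf C^\cH(\one,\one)$. Lemma~\ref{lem:split} and compactness give
\begin{equation}\label{eq:bulk}
\lim_{K\to\infty}\limsup_n\sup_{KT_n\le u\le T_n'/K}\big|\Theta_n(u;s,t)-\bar{\mathsf C}(s,t)\,\Theta_n(u;\one,\one)\big|=0 .
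\end{equation}
The ratios $h_n(T_n)/V_n$ and $h_n(T_n')/V_n$ are bounded. Pass to a subsequence along which they converge, to $\beta_1'$ and $\beta_2'$ say. We may also assume that $\Lambda_n(T_n)\to\Lambda$, that $\Lambda_n(T_n')\to\Lambda'$, and that $\sigma_n^2/(|R_n|^2V_n)$ converges. If $T_n'=\infty$, omit everything that concerns $T_n'$.

Divide the integral in \eqref{eq:decomp} by $V_n$ and cut it at $KT_n$ and $T_n'/K$. As in the proof of (b), the first part tends to
\[
\beta_1'\int_0^K\!\!\int_\Lambda f_s(\xi)\overline{f_t(\xi)}\,\chi(c|\Phi(y)|)\,d\lambda_\Lambda\;c\,dc .
\]
This is bounded in $K$ because $\Theta_n$ is bounded. So it tends to $\beta_1'\mathsf C_\Lambda(s,t)$ as $K\to\infty$, where the term is $0$ if $\beta_1'=0$. In the same way the last part gives $\beta_2'\mathsf C_{\Lambda'}(s,t)$. At $s=t=\one$ the middle part converges, since the total and the other two parts do. By \eqref{eq:bulk}, it contributes a nonnegative multiple of $\bar{\mathsf C}(s,t)$ as $K\to\infty$. This proves the first assertion.

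For the second, let $\omega$ be a Pl\"ucker vector of $\Lambda$. For $c\ge1$, \eqref{eq:jac} and Lemma~\ref{lem:weight} give
\[
|\Xi(c)\omega|\le C\limsup_nJ_n^0(cT_n)/J_n^0(T_n).
\]
In the regularly varying case the right side is $Cc^2$. In general it is $O(c^{2+\eps})$ for each $\eps>0$. If $F$ is diagonalizable, then so is the generator of $\Xi$, and this again forces $|\Xi(c)\omega|\le Cc^2$. In both cases Fatou's lemma yields
\[
\liminf_n\frac{V_n}{h_n(T_n)}\ge\int_1^\infty\frac{c\,dc}{|\Xi(c)\omega|}=\infty .
\]
So $\beta_1'=0$. The same argument at $T_n'$, with $c\le1$, gives $\beta_2'=0$.
\end{proof}

\subsection{Finite-dimensional convergence}\label{sec:fdd}\

Here and in the next subsection, (D) is not assumed. Let $t^1,\dots,t^l\in[0,1]^d$ and $\theta_1,\dots,\theta_l\in\R$. Then
\[
\sum_j\theta_jW_n(t^j)=\sum_\cC\tilde w_\cC Y_\cC,\qquad\tilde w_\cC=\sigma_n^{-1}\sum_j\theta_j|\cC\cap R_n(t^j)| .
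\]
By Lemma~\ref{lem:clusters}, $\max|\tilde w_\cC|\le C\Gamma_4^{1/4}\to0$ in probability. By \eqref{eq:var}, $\sum\tilde w_\cC^2$ differs from its mean, which is the variance of the sum, by a term that tends to $0$ in $L^2$. Apply Lindeberg's theorem conditionally on the graph. Along any subsequence on which the covariance matrix of $(W_n(t^j))_j$ converges, this vector then converges to the centered Gaussian law with the limiting covariance. The covariances are bounded by $1$, so every subsequence contains such a subsequence.

\subsection{Tightness}\label{sec:tight}\

First let the colours be centered and bounded, with any variance; $\sigma(B)$ and $\sigma_n$ keep their values for unit variance. For a rectangle $B$, conditioning on the graph gives $\E S(B)^4\le C\sigma(B)^4\,\E\Gamma_2^2$. By Lemmas~\ref{lem:clusters} and~\ref{lem:max},
\[
\E S^*(B)^4\le C\sigma(B)^4 .
\]
Fix $k\in[d]$ and $\eps\in(0,1/3)$, and let $m=\lceil\eps n_k\rceil$. For $0\le j\le1/\eps$, let $B_j$ be the rectangle $R_n$ with its $k$-th side replaced by $[jm,(j+2)m)$. For large $n$, $R_n$ contains at least $1/(6\eps)$ disjoint translates of $B_j$. Since $\tau\ge0$, we get $\sigma(B_j)^2\le6\eps\sigma_n^2$.

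If $s$ and $t$ differ only in coordinate $k$, and by at most $\eps$, then $|S_n(s)-S_n(t)|\le2\max_jS^*(B_j)$. Changing one coordinate at a time, we obtain
\[
\limsup_n\E\sup_{|s-t|_\infty\le\eps}|W_n(s)-W_n(t)|^4\le C\eps^{-1}\eps^2=C\eps .
\]

For general colours, write $Y=Y'+Y''$, where $Y'$ is bounded and centered and $\|Y''\|_2$ is as small as we like. By Lemma~\ref{lem:max} with $p=2$, the part of $W_n$ coming from $Y''$ has a supremum of $L^2$-norm at most $2^d\|Y''\|_2$. Hence the modulus of continuity of $W_n$ tends to $0$ in probability as $n\to\infty$ and then $\eps\to0$. So $(W_n)$ is tight, with continuous limit points.

This completes the proofs of Theorem~\ref{thm:universal}(i) and Theorem~\ref{thm:main}. Since $\sigma_n\le\sigma_{Kn}\le K^d\sigma_n$ for integers $K\ge1$, both hold on every cube $[0,K]^d$.

\section{The limit fields}\label{sec:limit}

\subsection{Diagonal normalizations}\

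Assume (D) with $b=0$ and $A=\diag(a_1,\dots,a_d)$, where $a_k$ is regularly varying with index $1/\alpha_k>1$. Let $\theta_k=\inf\{u:a_k(u)\ge n_k\}$ be the time that the walk needs to cross $R_n$ in direction $k$. After passing to a subsequence and relabelling, $\theta_1\le\dots\le\theta_d$. Set $\theta_2=\infty$ if $d=1$.

\begin{corollary}\label{cor:diag}
\begin{enumerate}[(i)]
\item Suppose that $\alpha_1\ne1/2$ or that $\theta_2/\theta_1$ is bounded. Let $u_n=\theta_1$ if $\alpha_1\le1/2$, and $u_n=\theta_2$ otherwise. Assume $a_k(u_n)/n_k\to c_k\in[0,\infty]$, and let $I=\{k:c_k=\infty\}$. Put
\[
v_n=u_n^2|R_n|^2\prod_{k\in I}a_k(u_n)^{-1}\prod_{k\notin I}n_k^{-1}.
\]
Then $S_n/\sqrt{v_n}$ converges to the centered Gaussian field with covariance
\[
\frac1\kappa\prod_{k\in I}s_kt_k\int_{\R^d}|\Psi(\tilde\xi)|^{-2}\prod_{k\notin I}\frac{(e^{is_k\xi_k}-1)(e^{-it_k\xi_k}-1)}{\xi_k^2}\,d\xi,
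\]
where $\tilde\xi_k=\xi_k$ for $k\in I$ and $\tilde\xi_k=c_k\xi_k$ for $k\notin I$.
\item Suppose that $\alpha_1=1/2$ and $\theta_2/\theta_1\to\infty$. Put $v_n=n_1|R_n|\int_{\theta_1}^{\theta_2}u\,du/a_1(u)$. Then $S_n/\sqrt{v_n}$ converges to the centered Gaussian field with covariance
\[
\frac2{\pi g|\Psi(e_1)|^2}\;s_1t_1\prod_{k\ge2}\min(s_k,t_k).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Here $D_I=\prod_{k\in I}a_k$, $\rho_I=\sum_{k\in I}1/\alpha_k$ and $J_n^2=\prod_k(n_k^2+a_k^2)$. In \eqref{eq:J}, the terms with $k\in I$ dominate when $u/\theta_k$ is large, and those with $k\notin I$ dominate when it is small. Also $\rho_I>2$ if $|I|\ge2$. Hence $T_n\asymp T_n'\asymp u_n$ in case (i), while $T_n\asymp\theta_1$ and $T_n'\asymp\theta_2$ in case (ii).

In case (i), $\Lambda_n(u_n)$ tends to the subspace given by $y_{d+1}=0$, by $\xi_k=0$ for $k\in I$, and by $y_k=c_k\xi_k$ for $k\notin I$. Apply Theorem~\ref{thm:main}(b). The factors $(1+c_k^2)^{1/2}$ in $J_n$ and in $\lambda_\Lambda$ cancel.

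In case (ii), along bulk sequences $J_n(u)\sim a_1(u)|R_n|/n_1$ and $\Lambda_n(u)\to\{\xi_1=0\}\times\R e_1$. Since $|\Psi(ye_1)|=|y|^{1/2}|\Psi(e_1)|$, we have $\int_\R\chi(|\Psi(ye_1)|)dy=4|\Psi(e_1)|^{-2}$. So \eqref{eq:local} gives
\[
\Theta_n(u;s,t)\to4(2\pi)^{d-1}|\Psi(e_1)|^{-2}\,s_1t_1\prod_{k\ge2}\min(s_k,t_k).
\]
The proof of Theorem~\ref{thm:main}(c) shows that $h_n(T_n)$ and $h_n(T_n')$ are $o(V_n)$. So only the bulk contributes to \eqref{eq:decomp} and to $v_n$, and the result follows.
\end{proof}

Under (H1) and (H2) we have $a_k(u)\sim u^{1/\alpha_k}$ and $\theta_k\sim r^{\alpha_k/\alpha_k'}$. Part (i), where now $c_k\in\{0,1,\infty\}$, is then \cite[Theorem 5]{BDW}. Part (ii) is Theorem~\ref{thm:boundary}, since $\int_{\theta_1}^{\theta_2}du/u\sim(\gamma_2-\gamma_1)\log r$.

\subsection{Steps with finite variance}\

Let $\mu$ have mean $\mathbf m$ and an invertible covariance matrix $\Sigma$. Take $A(u)=\sqrt u\,\mathrm{Id}$ and $b(u)=u\mathbf m$ for integer $u$. Then $\Phi(\eta,\zeta)=\frac12\eta\cdot\Sigma\eta-i\zeta$, and $D_I(u)\asymp u^{(|I|+1)/2}$ for $I\ne\emptyset$. By \eqref{eq:transient}, there are infinitely many components exactly when $d\ge4$. If $n_1\le\dots\le n_d$, then \eqref{eq:J} gives $T_n\asymp n_3^2$ and $T_n'\asymp n_4^2$.

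For cubes, $\Lambda_n(n_1^2)$ tends to $\{(\xi,\xi,\zeta):\xi\perp\mathbf m,\ \zeta\in\R\}$. Apply Theorem~\ref{thm:main}(b) and integrate over $\zeta$. We find $\sigma_n^2\asymp n_1^{d+3}$, and a limit covariance proportional to
\[
\int_{\mathbf m^\perp}\frac{f_s(\xi)\overline{f_t(\xi)}}{\xi\cdot\Sigma\xi}\,d\lambda_{\mathbf m^\perp}(\xi).
\]
This is a Gaussian free field in the directions transverse to the drift, constant along the drift. Free fields arise in a similar way for the voter model \cite{BG,Z}.

If instead $n_4/n_3\to\infty$, then $\cH=\{\xi_1=\xi_2=\xi_3=0\}$. Indeed, in the bulk $B(u)N^{-1}\xi\to0$ forces $\xi_1,\xi_2,\xi_3\to0$, and it holds for $\xi=e_k-\frac{n_1\mathbf m_k}{n_k\mathbf m_1}e_1$ with $k\ge4$. Theorem~\ref{thm:main} gives
\[
W_n(t)\Rightarrow t_1t_2t_3\,\mathbb B(t_4,\dots,t_d),\qquad\sigma_n^2\asymp n_1n_2n_3|R_n|\log(n_4/n_3).
\]
This limit is linear in three coordinates, whereas the limits in \cite{BDW} are linear in at most one.

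\subsection{Limits with a spectral density}\

We no longer assume (D). The next theorem shows that, the Brownian sheet aside, a limit with a spectral density forces attraction of the step law.

\begin{theorem}\label{thm:converse}
Let $d\ge2$, let $E=\diag(E_1,\dots,E_d)$ with all $E_k>0$, and put $n(r)=(\lceil r^{E_k}\rceil)_k$. Suppose that, as $r\to\infty$, the finite-dimensional distributions of $W_{n(r)}$ on $\R_+^d$ converge to those of a field $W$ with covariance $\int_{\R^d}f_s\overline{f_t}\,p\,d\xi$, for some even function $p\ge0$. If $W$ is not the Brownian sheet, then there are integers $m(r)$, an infinitely divisible law $\nu\ne\delta_0$ on $\R_+^d$ and a constant $c>0$ such that
\[
r^{-E}U_{m(r)}\Rightarrow\nu\qquad\text{and}\qquad p=c\,|\log\hat\nu|^{-2}\ \text{ a.e.}
\]
\end{theorem}

\begin{proof}
{\it Step 1: spectral measures.} By Theorem~\ref{thm:universal}(i), $W$ is Gaussian and the covariances converge. With $n=n(r)$, let
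\[
\mathsf G_r=|R_n|\sigma_n^{-2}\sum_z\tau(z)\delta_{N^{-1}z}.
\]
By \eqref{eq:K}, $\mathsf G_r$ gives mass at most $3^d$ to every translate of $[0,1)^d$. Any vague limit point $\mathsf G$ is thus also a limit in the sense of tempered distributions. It satisfies
\[
\Cov(W(s),W(t))=\int\lambda_{\R^d}\big([0,s]\cap([0,t]+z)\big)\,\mathsf G(dz).
\]
This determines $\mathsf G$, whose Fourier transform must be $(2\pi)^dp$. Take Fourier transforms and use \eqref{eq:tau} and $r^EN^{-1}\to\mathrm{Id}$. We obtain constants $c_r>0$ such that
\begin{equation}\label{eq:vague}
c_r\,|1-P(r^{-E}\xi)|^{-2}\,d\xi\to p(\xi)\,d\xi\quad\text{vaguely.}
\end{equation}

{\it Step 2: tight sequences.} Let $Z$ have law $\mu$. For $\xi\in\R^d+i\R_+^d$ put
\[
\ell(r)=\E\big(1-e^{-|r^{-E}Z|_1}\big),\qquad\Psi_r(\xi)=\frac{1-P(r^{-E}\xi)}{\ell(r)} .
\]
The function $\ell$ decreases to $0$. By concavity, $\ell(Kr)\ge K^{-\max E_k}\ell(r)$ for $K\ge1$. Call a sequence $r_j\to\infty$ \emph{tight} if
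\[
\lim_{K\to\infty}\limsup_j\ell(Kr_j)/\ell(r_j)=0 .
\]
For such a sequence, the probability measures $\ell(r_j)^{-1}(1-e^{-|z|_1})\P(r_j^{-E}Z\in dz)$ are tight. The function $\Psi_{r_j}(\xi)$ is the integral of $(1-e^{i\xi\cdot z})/(1-e^{-|z|_1})$ against the $j$-th of them. In polar coordinates, this integrand is bounded and extends continuously to $|z|_1=0$. So, along a subsequence, $\Psi_{r_j}$ converges locally uniformly to $\Psi=-\log\hat\nu$, where $\nu$ is infinitely divisible on $\R_+^d$ and $\Psi(i\one)=1$.

The real zeros of $\Psi$ form a proper closed subgroup of $\R^d$, which is a null set. Applying \eqref{eq:vague} on its complement gives $p=c|\Psi|^{-2}$ a.e., and $c>0$ because $p\ne0$.

Next, the modulus of $\Psi$ on $\R^d$ determines $\Psi$. For $v\in(0,\infty)^d$, the function $w\mapsto\Psi(wv)$ is analytic with positive real part in the upper half-plane. Such a function is outer \cite[Section II.4]{G}, that is,
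\begin{equation}\label{eq:outer}
\log\Psi(iv)=\frac1\pi\int_\R\frac{\log|\Psi(xv)|}{1+x^2}\,dx .
\end{equation}
The left side determines the Laplace transform of $\nu$. In view of the normalization $\Psi(i\one)=1$, we conclude that $\Psi_{r_j}$ converges to one and the same $\Psi$ along every tight sequence.

If $(r_j)$ is tight, then so is $(Kr_j)$. Hence $\Psi(K^{-E}\xi)=\Psi(iK^{-E}\one)\Psi(\xi)$. The factor is continuous and multiplicative in $K$, and it vanishes at infinity. So there is $\gamma>0$ such that, along every tight sequence,
\begin{equation}\label{eq:gamma}
\ell(Kr_j)/\ell(r_j)\to K^{-\gamma}\quad\text{locally uniformly in }K .
\end{equation}

{\it Step 3: if one sequence is tight, all are.} Let $(r_j)$ be tight. Fix $\vartheta\in(2^{-\gamma},1)$ and put $\varphi(r)=\ell(2r)/\ell(r)$. By \eqref{eq:gamma}, $\varphi<\vartheta$ on $[r_j,K_jr_j]$ for large $j$ and some $K_j\to\infty$. Suppose that $\varphi(r)\ge\vartheta$ for arbitrarily large $r$, and let $r_j'$ be the last such $r$ before $r_j$. Then $r_j'\to\infty$, $\varphi(r_j')=\vartheta$, and $\varphi\le\vartheta$ on $[r_j',K_jr_j']$. So $(r_j')$ is tight, which contradicts \eqref{eq:gamma}.

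Therefore $\varphi(r)<\vartheta$ for all large $r$. Every sequence is then tight, and $\Psi_r\to\Psi$. The conclusion of the theorem holds with $m(r)=\lfloor1/\ell(r)\rfloor$.

{\it Step 4: the tail when no sequence is tight.} From now on, suppose that no sequence is tight. We will show that $W$ is the Brownian sheet. First, for every $\eps>0$,
\begin{equation}\label{eq:flat}
\ell(Kr)\ge c_\eps K^{-\eps}\ell(r)\qquad(K,r\ge1).
\end{equation}
Otherwise the Lipschitz function $x\mapsto\log\ell(e^x)+\eps x$ drops by arbitrarily large amounts over intervals $[x_j,x_j']\subset\R_+$. Let $y_j$ be the last point of $[x_j,x_j']$ at which it equals the average of its two end values. Then $y_j\to\infty$ and $x_j'-y_j\to\infty$. Also $\ell(Ke^{y_j})\le K^{-\eps}\ell(e^{y_j})$ for $1\le K\le e^{x_j'-y_j}$. So $(e^{y_j})$ would be tight.

Let $\|z\|=\max_kz_k^{1/E_k}$, $\bar F(r)=\P(\|Z\|>r)$ and $\beta=\min_kE_k$. Splitting the expectation at $\|Z\|=r$ gives
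\[
\bar F(r)\le C\ell(r),\qquad\ell(Kr)\le\bar F(r)+CK^{-\beta}\ell(r).
\]
Use \eqref{eq:flat} with $\eps<\beta$ and a large $K$. It follows that $\bar F\asymp\ell$, so $\bar F$ also satisfies \eqref{eq:flat}.

{\it Step 5: the walk spreads out faster than any power.} Let $\tilde U$ be the compound Poisson process with rate $1$ and jump law $\mu$. Fix an integer $L$ and let $s$ be large. Starting from $r_0=1$, define for $1\le i\le L$
\[
r_i'=s^{2/\beta}r_{i-1},\qquad r_i=\inf\{r:\bar F(r)\le\bar F(r_i')/2\}.
\]
By \eqref{eq:flat}, $\bar F(r_i)\ge c\bar F(r_i/2)\ge c\bar F(r_i')/2$ and $\bar F(r_i')\ge c_\eps s^{-2\eps/\beta}\bar F(r_{i-1})$. Taking $\eps$ small, we see that each shell $\{r_i'<\|z\|\le r_i\}$ has $\mu$-measure at least $d\,s^{-1/2}$. So, for some coordinate $k_i$, the part $\mathcal Z_i$ of the shell on which $z_{k_i}>(r_i')^{E_{k_i}}$ has measure at least $s^{-1/2}$.

The numbers $\mathsf N_i$ of jumps in $\mathcal Z_i$ up to time $s$ are independent Poisson variables with means in $[s^{1/2},s]$. Condition on the infinite sequence of successive jump values in each $\mathcal Z_i$, and on the sum of all other jumps up to time $s$. Then $\tilde U_s$ is a function of $(\mathsf N_1,\dots,\mathsf N_L)$, and this function is injective on $\{0,\dots,\lfloor2s\rfloor\}^L$. Indeed, if $i$ is the largest index at which two vectors differ and $k=k_i$, then the $k$-th coordinates of the two sums differ by at least
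\[
(r_i')^{E_k}-2Ls\,r_{i-1}^{E_k}\ge(s^2-2Ls)\,r_{i-1}^{E_k}>0 .
\]
A Poisson law with mean $a$ has atoms of size at most $a^{-1/2}$, and $\P(\mathsf N_i>2s)\le e^{-s/3}$. Therefore
\[
\sup_x\P(\tilde U_s=x)\le C_Ls^{-L/4}\qquad\text{for every }L .
\]

{\it Step 6: conclusion.} Since $q_x=\int_0^\infty\P(\tilde U_s=x)ds$, formula \eqref{eq:tau} gives, for $L>8$,
\[
\frac{\sigma_n^2}{|R_n|}\le\sum_{z\in R_n-R_n}\tau(z)\le C\int_0^\infty\!\!\int_0^\infty\min\big(1,|R_n|\max(s,s')^{-L/4}\big)\,ds\,ds'\le C|R_n|^{8/L}.
\]
Thus the nondecreasing function
\[
v(r)=\frac{\sigma_{n(r)}^2}{|R_{n(r)}|}=\sum_z\tau(z)\prod_k\Big(1-\frac{|z_k|}{n_k(r)}\Big)_+
\]
grows more slowly than any power of $r$. By Step 1,
\[
\frac{v(Kr)}{v(r)}\to\int\prod_k(1-|z_k|K^{-E_k})_+\,\mathsf G(dz).
\]
This limit must therefore equal $1$ for every $K\ge1$. That forces $\mathsf G=\delta_0$, so $W$ is the Brownian sheet.
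\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Assume (i). The limit is not the Brownian sheet, since $|\Psi|$ is not constant. Theorem~\ref{thm:converse} gives $r^{-E}U_{m(r)}\Rightarrow\nu'$ with $|\log\hat\nu'|=c|\Psi|$ for some $c>0$. By \eqref{eq:outer}, $\log\hat\nu'=c\log\hat\nu$. Replacing $m(r)$ by $\lfloor m(r)/c\rfloor$ gives (ii).

Assume (ii). Taking Laplace transforms gives $m(r)\ell(Kr)\to\Psi(i\one)/K$ for all $K>0$, so $m$ is regularly varying with index $1$. Let $\tilde r$ be an asymptotic inverse of $m$. Then (D) holds with $A(u)=\tilde r(u)^E$ and $b=0$, and $\theta_k\sim m(r)$ for every $k$. Corollary~\ref{cor:diag}(i) applies with all $c_k=1$. It gives (i), and the convergence in $D([0,1]^d)$.
\end{proof}

\begin{remark}
Under (H1), fractional Brownian sheets occur as limits only for special Hurst indices \cite[Section 5.2]{BDW}. No other step law can supply the missing ones with indices below $1$. More precisely, a sheet with all indices $H_k$ in $[1/2,1)$, two of them larger than $1/2$, is never a limit along $n(r)$. Its spectral density is proportional to $\prod_k|\xi_k|^{1-2H_k}$. By Theorem~\ref{thm:converse}, $\log\hat\nu$ would vanish on two coordinate hyperplanes, and hence on the group $\R^d$ that they generate.
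\end{remark}

\begin{thebibliography}{99}

\bibitem{AN} Aizenman, M. and Newman, C.~M. (1984). Tree graph inequalities and critical behavior in percolation models. {\em J. Stat. Phys.}, 36:107--143.

\bibitem{BDW} Bierm\'e, H., Durieu, O., and Wang, Y. (2017). Invariance principles for operator-scaling Gaussian random fields. {\em Ann. Appl. Probab.}, 27:1190--1234. arXiv:1504.04891.

\bibitem{BMS} Bierm\'e, H., Meerschaert, M.~M., and Scheffler, H.-P. (2007). Operator scaling stable random fields. {\em Stochastic Process. Appl.}, 117:312--332.

\bibitem{BG} Bramson, M. and Griffeath, D. (1979). Renormalizing the 3-dimensional voter model. {\em Ann. Probab.}, 7:418--432.

\bibitem{C} Cairoli, R. (1970). Une in\'egalit\'e pour martingales \`a indices multiples et ses applications. In {\em S\'eminaire de Probabilit\'es IV}, Lecture Notes in Math. 124, pages 1--27. Springer.

\bibitem{DW} Durieu, O. and Wang, Y. (2019). From random partitions to fractional Brownian sheets. {\em Bernoulli}, 25:1412--1450.

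\bibitem{G} Garnett, J.~B. (1981). {\em Bounded analytic functions}. Academic Press.

\bibitem{HS} Hammond, A. and Sheffield, S. (2013). Power law P\'olya's urn and fractional Brownian motion. {\em Probab. Theory Related Fields}, 157:691--719.

\bibitem{IW} Igelbrink, J.~L. and Wakolbinger, A. (2022). Asymptotic Gaussianity via coalescence probabilities in the Hammond--Sheffield urn. arXiv:2201.06576.

\bibitem{M} Meerschaert, M.~M. (1991). Spectral decomposition for generalized domains of attraction. {\em Ann. Probab.}, 19:875--892.

\bibitem{MS} Meerschaert, M.~M. and Scheffler, H.-P. (2001). {\em Limit distributions for sums of independent random vectors}. Wiley.

\bibitem{PiS} Pilipauskait\.e, V. and Surgailis, D. (2020). Scaling limits of linear random fields on $\Z^2$ with general dependence axis. arXiv:2002.11453.

\bibitem{PS} Puplinskait\.e, D. and Surgailis, D. (2015). Scaling transition for long-range dependent Gaussian random fields. {\em Stochastic Process. Appl.}, 125:2256--2271.

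\bibitem{SW} Shen, Y. and Wang, Y. (2017). Operator-scaling Gaussian random fields via aggregation. arXiv:1712.07082.

\bibitem{S3} Surgailis, D. (2018). Anisotropic scaling limits of long-range dependent linear random fields on $\Z^3$. arXiv:1805.03570.

\bibitem{S2} Surgailis, D. (2023). Scaling transition for singular linear random fields on $\Z^2$: spectral approach. arXiv:2301.02015.

\bibitem{Z} Z\"ahle, I. (2001). Renormalization of the voter model in equilibrium. {\em Ann. Probab.}, 29:1262--1302.

\end{thebibliography}
\end{document}
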